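\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\TT{\mathcal T}
\def\LL{\mathcal L}
\begin{document}

\title{On Hermitian Einstein-Maxwell Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(M,h)$ be an ALF Einstein-Maxwell instanton which is Hermitian, but not K\"ahler. Then either $h$ is toric, or else it has just a circle of symmetries and is determined by a finite diagram. We show that the diagrams which occur are characterized by the positivity of one piecewise quadratic function. This completes the classification carried out in the toric case by Biquard and Gauduchon. In contrast to the Ricci-flat case, there are many non-toric instantons, and every spherical space form appears at infinity.
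\end{abstract}

\section{Introduction}

Recall that a Riemannian $4$-manifold $(M,h)$ is called {\em Einstein-Maxwell} if it has a harmonic $2$-form $F$ for which $\mathrm{Ric}+F\circ F$ is pure trace. Such a metric is called {\em Hermitian} if $h$ and its Ricci tensor are invariant under a complex structure $J$. These solutions are governed by K\"ahler geometry \cite{leb15}, and we adopt the resulting description \cite[\S 1]{bg26} as our definition.

By a {\em Hermitian instanton} we thus mean a complete, connected, scalar-flat $(M^4,h)$, with a complex structure $J$ and a function $\xi>0$, such that
\begin{itemize}
\item $g=\xi^{-2}h$ is K\"ahler with respect to $J$;
\item $K=J\nabla^h\xi$ is a Killing field; and
\item $h$ is ALF.
\end{itemize}
The last condition means that the complement of a compact set is $(r_0,\infty)\times L$, where $L$ is $S^1\times S^2$ or a spherical space form, and that
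\begin{equation}\label{alf}
h=dr^2+r^2\gamma+\eta_\infty^2+O(r^{-1}),\qquad d\xi=dr+O(r^{-1}),
\end{equation}
each derivative of the errors gaining a factor $r^{-1}$. Here $\gamma$ is a metric of curvature $1$ transverse to a vector field $T$ on $L$, $\eta_\infty(T)=1$, and $T$ preserves $\gamma$ and $\eta_\infty$. Biquard and Gauduchon show that in the non-K\"ahler case $\xi$ grows like a multiple of $r$; see \cite[\S 2]{bg26}. We have built this behavior into the definition.

The Ricci-flat examples are known. Li \cite{li} proved that they are all toric, and the toric ones \cite{bg23} are the Kerr, Chen-Teo, Taub-bolt and Taub-NUT metrics. These have charged versions, the most recent being due to Araneda and Dunajski \cite{ad}. Our aim is to find all Hermitian instantons, without assuming any symmetry.

The flow of $K$ preserves the proper function $\xi$, so its closure is a compact torus of holomorphic isometries. If $K$ is not periodic, the instanton is therefore toric. If $K$ is periodic, we rescale $h$ so that its least period is $2\pi$, and call the instanton {\em normalized}.

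A {\em diagram} consists of numbers $\xi_0>0$ and $e$, a finite set of points of $Q=(\xi_0,\infty)\times\CP_1$ called {\em nuts}, a positive integer-valued function $m$ on the complement of the nuts, and a metric $\gamma$, subject to the following rules.
\begin{enumerate}
\item[(D1)] The nuts lie on finitely many vertical lines $z=z_j$. The function $m$ equals $1$ off these lines and is locally constant along them. A nut $\nu$ has height $\xi_\nu$, and $p_\nu$, $q_\nu$ are the values of $m$ just above and just below it.
\item[(D2)] Either $e\in\ZZ$ and $m=1$ near $\xi=\xi_0$ ({\em bolt type}); or $e=-1/ab$ with $a,b$ coprime, and near $\xi=\xi_0$ the function $m$ equals $a$ on one line, $b$ on another, and $1$ elsewhere ({\em point type}).
\item[(D3)] If $\nu'$ is the next nut below $\nu$ on its line, then $p_\nu\equiv-q_{\nu'} \bmod q_\nu$. In point type, the lowest nut on the line that starts with $m=a$ has $p\equiv b \bmod a$, and likewise with $a$ and $b$ exchanged.
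\item[(D4)] $\gamma$ is a conformal metric of curvature $1$ on $\CP_1$, with cone angle $2\pi/m(\infty,z_j)$ at $z_j$.
\end{enumerate}
By induction, $p_\nu$ and $q_\nu$ are coprime. Set
$$
\chi(\xi)=2-\sum_j\Big(1-\frac1{m(\xi,z_j)}\Big),\qquad
\kappa=\chi(\infty)+\sum_\nu\frac1{p_\nu q_\nu\xi_\nu},
$$
\begin{equation}\label{area}
A(\xi)=4\pi\xi_0(e+\kappa\xi_0)(\xi-\xi_0)+4\pi\int_{\xi_0}^\xi(\xi-t)\chi(t)\,dt .
\end{equation}

\begin{main}\label{classify}
Normalized Hermitian instantons, up to holomorphic isometry, correspond bijectively to those diagrams, up to M\"obius transformations, for which
\begin{itemize}
\item $e+\kappa\xi_0>0$ in bolt type, and $e+\kappa\xi_0=0$ in point type; and
\item $A(\xi)>0$ for all $\xi>\xi_0$.
\end{itemize}
Every non-toric Hermitian instanton is a rescaling of one of these.
\end{main}

The best previous result is the following theorem of Biquard and Gauduchon \cite[Theorem A]{bg26}, which also covers non-periodic $K$.

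\begin{prop}\label{toric}
Up to homothety, toric Hermitian instantons correspond to convex polygons with one distinguished edge, such that the other edges have primitive integral normals $v_0,\dots,v_d$, consecutive $v_i$ form integral bases, and $v_0+v_d$ is normal to the distinguished edge.
\end{prop}

Their proof starts from the ansatz of LeBrun \cite{leb91}, in a form due to Tod, which reduces the problem to the $SU(\infty)$ Toda equation and its linearization. The second Killing field then allows one to replace both equations by Laplace's equation, using Ward's transformation \cite{ward}.

Without that Killing field the Toda equation stays nonlinear, and the answer is different in kind. The condition $A>0$ is automatic when there are at most two lines, since then $\chi>0$. In general it can fail: if five lines each carry the values $1,2,1$, with $m=2$ on a long enough common interval, then $A$ becomes negative. Also, Li's theorem has no Einstein-Maxwell analogue.

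\begin{main}\label{sym}
The identity component of the isometry group of a normalized Hermitian instanton is an extension, by the circle generated by $K$, of the identity component of the M\"obius symmetry group of its diagram.
\end{main}

\begin{main}\label{examples}
Non-toric Hermitian instantons asymptotic to $\RR^3\times S^1$ exist with every $b_2\geq3$. Every spherical space form is the cross-section at infinity of a Hermitian instanton. For the Poincar\'e homology sphere, there is a one-parameter family of non-toric examples with $b_2=1$.
\end{main}

Our method is to solve the Toda equation on $Q$ directly, with sources along the vertical lines. Boundary value problems of this kind were proposed in supergravity by Gaiotto and Maldacena \cite{gm}, and Dirichlet problems for Toda-type equations were used by Li and Liu \cite{liliu} to construct Poincar\'e-Einstein metrics. Here Ward's solutions serve as barriers, and the area function $A$ prevents degeneration. We use standard elliptic theory \cite{gt} throughout.

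\section{The diagram of an instanton}\label{necessary}

Let $(M,h,J)$ be a normalized Hermitian instanton. Since $-1/\xi$ is a Hamiltonian for $K$ on $(M,g)$, the proper function $\xi$ is Morse-Bott, with even indices and coindices. Its levels are therefore connected. Its critical set consists of the minimum $S=\{\xi=\xi_0\}$, which is a point or a curve, and finitely many saddles; cf.\ \cite{karshon}. Near a saddle the action is linear in holomorphic coordinates $(w_1,w_2)$, with coprime weights $(p,-q)$.

The holomorphic flow of $\nabla\xi=-JK$ identifies the reduced curves at different levels. This continues across a saddle, where $w_1^qw_2^p$ is a coordinate on both sides. Hence $(M-S)/S^1=(\xi_0,\infty)\times\Sigma$ for a compact Riemann surface $\Sigma$. We define the nuts to be the images of the saddles, and $m$ to be the order of the isotropy group. We let $e=S\cdot S$ if $S$ is a curve, and $e=-1/ab$ if $S$ is a point with weights $(a,b)$. Rule (D3) holds because $\ZZ_m$ acts on the normal line with the same weight at both ends of a segment.

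Away from the nuts the quotient is an orbifold, with charts $(\xi,\zeta)$, where $\zeta^m=z-z_j$. Smoothness on the quotient will refer to these charts.

By \cite[\S\S1.1--1.2]{bg26}, the metric $h$ and the K\"ahler form of $g$ are
\begin{equation}\label{ansatz}
h=V(d\xi^2+E)+V^{-1}\eta^2,\qquad \omega=\xi^{-2}(d\xi\wedge\eta+VE).
\end{equation}
Here $\eta$ is a connection form, $E=e^u|dz|^2$ is a family of conformal metrics on $\Sigma$, identified with their area forms, and $dz$, $Vd\xi+i\eta$ have type $(1,0)$. For $z=x+iy$, put $d^c_zf=f_xdy-f_ydx$ and $\Delta_zf=(f_{xx}+f_{yy})\,dx\wedge dy$. With $X=V/\xi$, the equations are
\begin{gather}
\TT(E):=E_{\xi\xi}+\Delta_zu=0,\label{toda}\\
\LL X:=(XE)_{\xi\xi}+\Delta_zX=0,\label{lin}\\
d\eta=\Theta:=\xi(XE)_\xi-XE-d\xi\wedge d_z^cV.\label{curv}
\end{gather}
Conversely, a solution with $V>0$ defines a scalar-flat metric $h$ for which $g$ is K\"ahler and $K$ is Killing. Equation (\ref{lin}) is the linearization of (\ref{toda}), and says that $d\Theta=0$. Note also that
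\begin{equation}\label{lap}
|d\xi|_h^2=1/V,\qquad \Delta_h\xi=u_\xi/V .
\end{equation}

Our local models will be metrics $V_0(d\xi^2+E_0)+V_0^{-1}\eta_0^2$ which are themselves scalar-flat K\"ahler, with moment map $\xi$. For these \cite{leb91}, $E_0$ solves (\ref{toda}), $V_0$ solves its linearization, and $d\eta_0=(V_0E_0)_\xi-d\xi\wedge d_z^cV_0$.

\begin{lem}\label{wardlem}
To each step function $m:\RR\to\ZZ_{>0}$ with finitely many jumps is associated a solution $E^0$ of (\ref{toda}) on $\RR\times\CC^*$. Its pull-backs $E^c$ by $z\mapsto e^cz$ have the following properties.
\begin{enumerate}
\item[(a)] $C^{-1}\leq\partial_c\log E^c\leq2$.
\item[(b)] If $m$ is constant, $E^0=|z|^{2/m-2}|dz|^2$. If $m=q$ for $\xi<0$ and $m=p$ for $\xi>0$, with $p,q$ coprime, then $E^0$ comes from flat $\CC^2$ with weights $(p,-q)$.
\item[(c)] If two step functions agree near a level, their solutions have locally bounded ratio near that level, up to $z=0$.
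\item[(d)] If $m(-\infty)=m(\infty)=n$ and $\zeta^n=z$, then $E^0/n^2|d\zeta|^2\to1$ as $|\zeta|\to\infty$, uniformly in $\xi$. This ratio is bounded above and below on $\{\xi\geq\xi_1\}$, for any $\xi_1$ above the last jump.
\end{enumerate}
\end{lem}
\begin{proof}
We use Ward's transformation. Choose $f(t)=\alpha+\beta t+\sum a_i|t-t_i|$ with $f'=m\circ f$. For $\rho>0$ put $r_i=\sqrt{\rho^2+(t-t_i)^2}$ and
$$
\xi=\alpha+\beta t+\sum a_ir_i,\qquad s=\beta\log\rho-\sum a_i\sinh^{-1}\frac{t-t_i}{\rho}.
$$
Then $\rho s_\rho=\xi_t$ and $\rho s_t=-\xi_\rho$. Summation by parts shows that $\xi_t$ is a convex combination of the values of $m$, while $\xi_\rho$ is bounded. Thus $(\xi,\rho)$ are global coordinates. At fixed $\xi$, the derivative $\partial s/\partial\log\rho=(\xi_t^2+\xi_\rho^2)/\xi_t$ lies in an interval $[1,C]$, so $(\xi,s)$ are global coordinates too. In these coordinates $(\log\rho)_s=t_\xi$, $\rho\rho_\xi=-t_s$ and $|\rho_\xi|\leq1$. It follows that
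$$E^0=\rho^2|dz/z|^2,\qquad s=\log|z|,$$
solves (\ref{toda}) and satisfies (a).

For (b), take $\rho=|w_1w_2|$ and $2t=|w_1|^2-|w_2|^2$. Then $2\xi=p|w_1|^2-q|w_2|^2$ and $z=w_1^qw_2^p$. For (c), jumps away from the given level change $(\xi,s)$ by $(O(\rho^2),O(1))$, and hence change $\log\rho$ by a bounded amount. In (d) we have $\beta=n$ and $\sum a_i=0$. So $|s-n\log\rho|\leq C/d$, where $d$ is the distance from $(\rho,t)$ to the segment of the axis spanned by the $t_i$.
\end{proof}

Given a diagram, call $E$ {\em tame} if near each point of each line its ratio to the corresponding $E^0$ is bounded above and below. A tame $E$ is locally at most $C|z-z_j|^{\delta-2}|dz|^2$ for some $\delta>0$. Tame solutions are smooth away from the nuts. Indeed, in an orbifold chart $u$ is bounded, so it is a weak solution across the line, and the De Giorgi and Schauder estimates apply.

The following form of Kato's inequality is our comparison principle.

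\begin{lem}\label{kato}
Let $E,E'$ be positive and locally Lipschitz on $I\times(\Sigma-\{z_j\})$, with $\TT(E)\geq f$ and $\TT(E')\leq f'$ weakly, where $f,f'$ are bounded and $f\geq f'$ on $\{E>E'\}$. Suppose that, locally along the lines, $E/E'$ is bounded above and $E\leq C|z-z_j|^{\delta-2}|dz|^2$. Then $\int(E-E')_+$ is a convex function of $\xi\in I$. The same holds with a disc in place of $\Sigma$ if $E<E'$ on the lateral boundary.

Likewise, if $\LL Y=k$ and $Y_+$ is locally bounded, then $(\int Y_+E)''\geq-\int|k|$.
\end{lem}
\begin{proof}
Let $w=\log(E/E')$, and let $H_\varepsilon$ be the piecewise linear approximation to the Heaviside function. Test the difference of the inequalities against $H_\varepsilon(w)\phi$, with $\phi\geq0$. The terms containing $H_\varepsilon'$ have a good sign, except for one containing $(E-E')H'_\varepsilon(w)$, which tends to $0$ by dominated convergence. Thus
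$$\partial_\xi^2(E-E')_++\Delta_zw_+\geq0$$
off the lines. Now integrate in $z$ against cut-offs which are functions of $\log|z-z_j|/\log\varepsilon$. Their Laplacians tend to $0$ in $L^1$, and $w_+$ is bounded, so convexity follows. The linear case is the same.
\end{proof}

The same cut-offs show that a tame solution satisfies
\begin{equation}\label{gb}
\Big(\int_\Sigma E\Big)''=4\pi\Big(\chi(\Sigma)-\sum_j\big(1-1/m(\xi,z_j)\big)\Big)
\end{equation}
as distributions. Indeed, $u=(2/m-2)\log|z-z_j|+O(1)$ on almost every level, and $|u|\leq C|\log|z-z_j||$ locally uniformly.

\begin{prop}\label{nec}
A normalized Hermitian instanton determines a diagram which satisfies the conditions of Theorem \ref{classify}. Moreover, $E$ is tame and $\int E=A$.
\end{prop}
\begin{proof}
In linearizing coordinates at a saddle, $h$ and $\xi$ agree with the flat model to leading order. A displacement along the $\CC^*$-orbit by time $O(|w|)$ matches the two values of $\xi$. Hence, for some $c$,
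\begin{equation}\label{nut}
E/E^c\to1,\qquad V/V^c\to1
\end{equation}
at the nut, where $(E^c,V^c)$ is the flat model. So $E$ is tame.

By (\ref{alf}) and (\ref{lap}), $V\to1$ and $u_\xi=2/\xi+O(\xi^{-2}\log\xi)$ at infinity. Therefore
\begin{equation}\label{end}
E=\xi^2\gamma\,\big(1+O(\xi^{-1/2})\big)
\end{equation}
for a continuous orbifold metric $\gamma$. As a uniform limit of rescaled solutions, $\xi^2\gamma$ solves (\ref{toda}) weakly. Thus $\gamma$ has curvature $1$, $\Sigma=\CP_1$, and $\int\gamma=2\pi\chi(\infty)$.

Now set $B(\xi)=\int XE$. This function is continuous, and is linear between the heights of the nuts, with final slope $2\pi\chi(\infty)$. The integral of $\Theta$ over a level is $\xi B'-B$. It drops by $2\pi/p_\nu q_\nu$ at each nut, as in the flat model. Hence
\begin{equation}\label{slope}
B'=2\pi\kappa\quad\mbox{near }\xi_0 .
\end{equation}
Also $\xi B'-B=-2\pi e$ there, so $B(\xi_0)=2\pi(e+\kappa\xi_0)$.

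The limit $\xi_0B(\xi_0)$ of $\int VE$ is the $h$-area of $S$. It is positive for a curve and zero for a point. Since $\Delta_h\xi=2$ along a fixed curve, (\ref{lap}) shows in both cases that $\int E_\xi\to2\xi_0B(\xi_0)$. Finally $\int E\to0$, and (\ref{gb}) gives $\int E=A$. In particular $A>0$.
\end{proof}

For large $\xi$ we have $A=\Pi(\xi)\int\gamma$, where $\Pi$ is a monic quadratic. The metrics $(\Pi+\mbox{const})\gamma$ solve (\ref{toda}).

\begin{prop}\label{unique}
The diagram determines the instanton.
\end{prop}
\begin{proof}
For large $\xi$, let $G=E/\gamma-\Pi$, which has mean zero, and let $N(\xi)=\|G\|_{L^2(\gamma)}$. The first eigenvalue of $\gamma$ is at least $2$, so
$$NN''\geq\int GG_{\xi\xi}\,\gamma=\int\frac{|\nabla G|^2}{\Pi+G}\,\gamma\geq\frac{2-o(1)}{\xi^2}N^2 .$$
By (\ref{end}), $N=O(\xi^{3/2})$. Comparison with $\mbox{const}+\varepsilon\xi^{7/4}$ shows that $N$ is bounded. If $E'$ comes from a second instanton with the same diagram, then $\int|E-E'|$ is convex and bounded, and vanishes at $\xi_0$. Hence $E=E'$.

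Next, $X/X'\to1$ at infinity. The same holds at $\xi_0$ by (\ref{lap}), since $\Delta_h\xi|_S$ is twice the sum of the weights. It holds at the nuts by (\ref{nut}), since $E$ determines $c$. Thus $(X-(1+\varepsilon)X')_+$ is bounded and compactly supported, and so vanishes by Lemma \ref{kato}. By symmetry, $X=X'$.

Off the lines, the two connections now have the same curvature. They also have the same limiting holonomy around each line, because this is fixed by the isotropy representation. They are therefore isomorphic, and the resulting holomorphic isometry extends to the metric completions.
\end{proof}

\section{Solving the Toda equation}

From now on, fix a diagram satisfying the conditions of Theorem \ref{classify}. Choose $\xi_1>\xi_0$ above all the nuts, with $\Pi$ increasing on $[\xi_1,\infty)$. Let $\gamma_0$ be a smooth conformal metric of curvature $1$ on $\CP_1$.

\begin{lem}\label{barrier}
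There are constants $C_0,\Lambda_0$ and an increasing family of tame supersolutions $\overline E_\Lambda$ of (\ref{toda}) on $\{\xi\geq\xi_0\}$, for $\Lambda\geq\Lambda_0$, with $C_0^{-1}\Lambda\gamma\leq\overline E_\Lambda\leq C_0\Lambda\gamma$ on $\{\xi\geq\xi_1\}$.
\end{lem}
\begin{proof}
Near $z_j$ choose the coordinate $z=\zeta^n$, where $n=m(\infty,z_j)$, so that $\gamma=4(1+|\zeta|^2)^{-2}|d\zeta|^2$. Extend $m(\cdot,z_j)$ constantly down to $\xi_0-1$, and by $n$ below that. Fix a small $\delta$, and define $c$ by $n^2e^{2c/n}=4\Lambda(1+4\delta^2)^{-2}$. For large $\Lambda$, Lemma \ref{wardlem}(d) gives $E^c<\Lambda\gamma$ on $|\zeta|=\delta$, and $E^c>\Lambda\gamma$ on $|\zeta|=3\delta$. Since $\TT(\Lambda\gamma)=-2\gamma$, we may take $E^c$ on $|\zeta|\leq\delta$, $\min(E^c,\Lambda\gamma)$ on $\delta\leq|\zeta|\leq3\delta$, and $\Lambda\gamma$ outside these discs.
\end{proof}

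\begin{prop}\label{solve}
Equation (\ref{toda}) has a tame solution on $Q$ such that $\int E=A$ and $E/\gamma-\Pi$ is bounded for $\xi\geq\xi_1$.
\end{prop}
\begin{proof}
{\em Approximation.} For large $R$, let $\theta_R$ be a smooth non-increasing function, equal to $2$ on $(0,1/R]$ and to $0$ on $[2/R,\infty)$. On $[\xi_0,R]\times\CP_1$ consider
\begin{equation}\label{pen}
\TT(E)=-\theta_R(E/\gamma_0)\,\gamma_0 .
\end{equation}
Lemma \ref{kato} applies to sub- and supersolutions of this equation. One solution is $\gamma_0/R$. Taking its maximum with $E^c$ near each line, for $c\ll0$, gives a tame subsolution $\underline E$. We arrange that $\underline E\leq\overline E_{\Lambda_0}$, that $\underline E(R)\leq\Pi(R)\gamma$, and that $\int\underline E(\xi_0)=O(1/R)$.

Remove thin tubes around the lines. Solve the Dirichlet problem between $\underline E$ and a large $\overline E_\Lambda$, with values $\underline E$ at $\xi_0$ and $\Pi(R)\gamma$ at $R$. This is possible because, between these barriers, the equation is uniformly elliptic and of divergence form. Shrinking the tubes gives a tame solution $E=E_R$ of (\ref{pen}) with these boundary values. The constants below do not depend on $R$.

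As in (\ref{gb}), $A_R=\int E_R$ satisfies $(A_R-A)''=-\int\theta_R\gamma_0$. Hence $A_R\geq A$. By Lemma \ref{kato},
\begin{equation}\label{below}
E\geq\big(\Pi-\Pi(\xi_1)\big)\gamma\quad\mbox{for }\xi\geq\xi_1 .
\end{equation}
So $\theta_R$ vanishes for $\xi\geq\xi_1+1$, and therefore
\begin{equation}\label{excess}
0\leq A_R-A\leq O(1/R)+\int_{\xi_0}^{\xi_1+1}(t-\xi_0)\Big(\int\theta_R\gamma_0\Big)dt\leq C .
\end{equation}

{\em Upper bound.} On $[\xi_1,R]$ put $F=E/\gamma$, and let $\mu=\max F(\xi_1,\cdot)$. Lemma \ref{kato} and (\ref{excess}) give
$$F\leq\Pi+\mu,\qquad\int(F-\Pi)_+\,\gamma\leq C_1 .$$
Let $\varepsilon=1/4C_0^2$, and let $\ell$ be a length to be chosen. Suppose that $\mu$ is very large in terms of $\ell$. On $[\xi_1,\xi_1+2\ell]$ we then have $\Pi\leq\varepsilon\mu$ and $F\leq2\mu$. Where $F>\varepsilon\mu$, the equation reads $F_{\xi\xi}+\mathrm{div}_\gamma(F^{-1}\nabla F)=2$.

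Thus $G=(F/\mu-\varepsilon)_+$ is a subsolution of a divergence-form operator whose ellipticity, in the metric $d\xi^2+\mu\gamma$, depends only on $\varepsilon$. Lift to the round $2$-sphere covering $\gamma$, so that balls of radius $\ell$ are nearly Euclidean. The local maximum principle \cite[Theorem 8.17]{gt} gives
$$\max G(\xi_1+\ell,\cdot)^2\leq\frac{C(\varepsilon)}{\ell^3}\int_{\xi_1}^{\xi_1+2\ell}\!\!\int G^2\mu\gamma\,d\xi\leq\frac{4C(\varepsilon)C_1}{\ell^2}.$$
Choose $\ell$ to make this at most $\varepsilon^2$. Then $F\leq2\varepsilon\mu$ at height $\xi_1+\ell$, so $E\leq\overline E_\Lambda$ below that height, with $\Lambda=2\varepsilon C_0\mu$. At height $\xi_1$ this says $\mu\leq\mu/2$, which is absurd. Hence $\mu$ is bounded. Consequently $E\leq\overline E_\Lambda$ on $[\xi_0,\xi_1]$ for a fixed $\Lambda$, and $F\leq\Pi+C$ beyond $\xi_1$.

{\em Lower bound.} This is where $A>0$ is used. Fix $t>\xi_0$, and now put $F=E/\gamma_0$. By the upper bound, there is a fixed compact set $Z\subset\CP_1-\{z_j\}$ with $\int_ZE(t)\geq A(t)/2$. Multiplying (\ref{pen}) by $F$ times the square of a cut-off bounds $\iint F_\xi^2$ near $\{t\}\times Z$. So, for a fixed small $\ell$,
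\begin{equation}\label{mass}
\int_Z\ \min_{|\xi-t|\leq\ell}F\ \gamma_0\geq A(t)/2-C\sqrt\ell\geq A(t)/4 .
\end{equation}
Define
$$F_*(z)=\min_{|\xi-t|<\ell}\frac{F(\xi,z)}{1-(\xi-t)^2/\ell^2}\leq F(t,z).$$
At a minimizing $\xi$ we have $F_{\xi\xi}\geq-2F_*/\ell^2$. Hence
$$\Delta_{\gamma_0}\log F_*\leq2+2\ell^{-2}F(t,\cdot)$$
in the sense of upper supports, and so in the sense of distributions. The inequality extends across the $z_j$, since $F_*\geq1/R$. Its right side is bounded in $L^p$ for some $p>1$.

By Green's formula on the sphere, $\log F_*$ minus its mean is bounded below, and is bounded in $L^1$. By (\ref{mass}), $F_*\geq C^{-1}$ on a set of area at least $C^{-1}$. So the mean is bounded below, and therefore so is $\log F_*$. We conclude that $E\geq C^{-1}\gamma_0$ on each compact subset of $Q$.

Now take a small cylinder about a point of a line. Apply Lemma \ref{wardlem} to the step function which equals $m$ on a middle interval and $1$ elsewhere, placing the new jumps away from the nuts. For a fixed $c\ll0$, the resulting $E^c$ lies below $E$ on the boundary of the cylinder. The ratio $E^c/E$ is bounded by Lemma \ref{wardlem}(b,c). So $E\geq E^c$ inside, by Lemma \ref{kato}.

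{\em The limit.} The $E_R$ are thus locally uniformly tame, and the right side of (\ref{pen}) eventually vanishes on each compact set. A subsequence converges to a tame solution of (\ref{toda}). Its area is $A$ by (\ref{excess}). Its behavior at infinity follows from (\ref{below}) and the upper bound.
\end{proof}

\section{The solution near the fixed points}

Let $E$ be the solution just constructed. We write $O_*$ for an estimate which holds with all derivatives, in scale-invariant form.

We begin with a nut, translated to the origin, and its flat models $E^c$. Put $\beta=(p+q)/2$. The dilations $(\xi,z,E)\mapsto(\lambda\xi,\lambda^\beta z,\lambda^2E)$ preserve (\ref{toda}) and each $E^c$. They also permute the cylinders
$$Z_\lambda=\{|\xi|<\lambda,\ |z|<\lambda^\beta\}.$$
Near a nut, $r$ will denote $|w|^2$, which is comparable to $\lambda$ on $\partial Z_\lambda$.

\begin{lem}\label{saddle}
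At each nut, $E/E^c=1+O_*(r^\alpha)$ for some $c\in\RR$ and $\alpha\in(0,\frac12)$.
\end{lem}
\begin{proof}
By tameness and Lemma \ref{wardlem}(a), $E^{c_-}\leq E\leq E^{c_+}$ on $Z_{2\lambda}$, with $c_\pm$ bounded as $\lambda\to0$. After dilation, $E$ therefore satisfies uniform smooth bounds near $\partial Z_\lambda$. There $\log(E/E^{c_-})$ and $\log(E^{c_+}/E)$ are non-negative solutions of linear elliptic equations with uniformly controlled coefficients. Their sum is at least $(c_+-c_-)/C$.

Since $\partial Z_\lambda$ is connected, Harnack's inequality shows that one of them is at least $(c_+-c_-)/C'$ on all of $\partial Z_\lambda$. By Lemma \ref{kato}, the interval $[c_-,c_+]$ can then be shortened by a definite factor on $Z_\lambda$. Iteration gives the rate, and the Schauder estimates give the derivatives.
\end{proof}

At the minimum we use a different argument. In point type, let $N=\CC^2$ with weights $(a,b)$, $S=\{0\}$ and $k=a+b$. In bolt type, let $N=T^*\CP_1$ with its fiberwise rotation, $S$ the zero section, and $k=1$. In either case $(N-S)/\CC^*$ is the orbifold $\CP_1$ described in (D2).

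\begin{lem}\label{minimum}
Near $\xi=\xi_0$, the pair $E$, $V_0=u_\xi/2k$ comes from a smooth, invariant, Ricci-flat K\"ahler metric on a neighborhood of $S$ in $N$, with moment map $\xi$.
\end{lem}
\begin{proof}
{\em Monotonicity.} For $t$ close to $\xi_0$, apply Lemma \ref{kato} to $E(\xi)$ and $E(2t-\xi)$ on $(\xi_0,t)$. The convex function in question vanishes at both ends, so $u_\xi\geq0$ near $\xi_0$. As $\LL u_\xi=0$, the strong maximum principle gives $u_\xi>0$.

We claim that $E\to0$ uniformly as $\xi\to\xi_0$. In bolt type, compare with the supersolution $C(\xi-\xi_0)\gamma_0$. In point type, suppose that $e^u$ decreases to $\mu>0$ along $\zeta=0$ in some orbifold chart. By monotonicity, $\limsup e^u\leq\mu$ at $(\xi_0,0)$. Magnify $(\xi-\xi_0,\zeta)$ by a factor tending to infinity, keeping the values of $u$ fixed. This preserves the equation, and $\max(e^u,\mu/2)$ is a subsolution of a uniformly elliptic equation. By the weak Harnack inequality, $e^u\to\mu$ in measure on compact subsets of the half-space. This contradicts $A=O((\xi-\xi_0)^2)$. Dini's theorem now proves the claim.

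{\em The metric off $S$.} The standard holomorphic $2$-form $\Omega$ on $N$ has weight $k$. Write $\iota_K\Omega=\lambda\,d\zeta$ in an orbifold chart. The equation $e^{u(\xi,\zeta)}=|\lambda|^2$ defines a smooth function $\xi$ on a deleted neighborhood of $S$, tending to $\xi_0$ at $S$. Put
$$\eta_0=\frac1k\Big(d\arg\lambda-\frac12d_z^cu\Big),\qquad\omega_0=d\xi\wedge\eta_0+V_0E .$$
The form $V_0d\xi+i\eta_0=k^{-1}(d\log\lambda-u_\zeta\, d\zeta)$ has type $(1,0)$. By (\ref{toda}), $\omega_0$ is closed. So it is a K\"ahler form, and $\omega_0^2$ is a constant multiple of $\Omega\wedge\overline\Omega$.

{\em Extension across $S$.} Let $\varrho$ be $|w|^2$, or the squared $\gamma_0$-norm on $T^*\CP_1$, and let $U=\{\varrho\leq\delta\}$ be small. The reduced area $\int V_0E=A'/2k$ is linear in $\xi$. Let $\omega_S$ be zero in point type. In bolt type, let it be the pull-back of the multiple of $\gamma_0$ with area $A'(\xi_0)/2>0$.

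Integrating along the $\CC^*$-orbits from $\partial U$, find an invariant $\psi$ on $U-S$ with $d^c\psi(K)=\xi-\xi_0$. It decreases towards $S$, and so is bounded above. The form $\omega_0-\omega_S-dd^c\psi$ is pulled back from $\CP_1$, and has integral zero there. After adding a function of $z$ to $\psi$, we therefore have $\omega_0=\omega_S+dd^c\psi$.

On a compact K\"ahler manifold with boundary, the non-degenerate complex Monge-Amp\`ere equation with smooth Dirichlet data has a smooth solution whenever it has a smooth admissible subsolution \cite{ckns,guanli}. Here a subsolution is given by an extension of $\psi|_{\partial U}$ vanishing near $S$, plus $C(\varrho-\delta)$. So there is a smooth $\psi'$ on $U$ with
$$\omega_S+dd^c\psi'>0,\qquad(\omega_S+dd^c\psi')^2=\omega_0^2,\qquad\psi'|_{\partial U}=\psi|_{\partial U}.$$
The maximum principle, applied to $\psi+\varepsilon\log(\varrho/\delta)$, gives $\psi\leq\psi'$.

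For the reverse inequality, let $v=\psi'+\varepsilon(\varrho-2\delta)$. Then $\max(\psi,v)$ extends to a bounded $\omega_S$-plurisubharmonic function on $U$, equal to $\psi$ near $\partial U$. By Stokes' theorem, its total Monge-Amp\`ere mass \cite{bt} is $\int_{\partial U}d^c\psi\wedge(\omega_0+\omega_S)$. This equals $\int_{U-S}\omega_0^2$, because the corresponding integral over a level of $\xi$ is $O(\xi-\xi_0)$. But the Monge-Amp\`ere measure of the maximum is at least $\omega_0^2$ on $U-S$, and is strictly larger on the open set $\{\psi<v\}$. That set is thus empty. Letting $\varepsilon\to0$ gives $\psi=\psi'$.
\end{proof}

\section{Constructing the instanton}

Let $V_\nu$ be the function $V^c$ of the flat model selected by Lemma \ref{saddle} at the nut $\nu$. Keep the notation $V_0$ of Lemma \ref{minimum}.

\begin{lem}\label{linear}
Equation (\ref{lin}) has a positive solution, smooth away from the nuts, for which $V=\xi X$ behaves as follows.
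\begin{itemize}
\item At infinity, $V=1+O_*(\xi^{-1})$.
\item At each nut, $V/V_\nu=1+O_*(r^\alpha)$.
\item Near $\xi_0$, $V/V_0$ is a smooth function on $N$, equal to $1$ on $S$.
\end{itemize}
Moreover, $\Theta$ has integral $-2\pi e$ over the levels near $\xi_0$.
\end{lem}
\begin{proof}
Elliptic estimates give $E/\gamma-\Pi=O_*(1)$ at infinity. Choose $\tilde X$ equal to $V_\nu/\xi_\nu$ near each nut, to $V_0/\xi_0$ near $\xi_0$, and to $u_\xi/2$ near infinity. Then $\LL\tilde X$ has compact support in $Q$. It is $O_*(r^{\alpha-3})E$ at the nuts, and so is integrable.

Solve $\LL Y=-\LL\tilde X$, with zero boundary values, on the slab $\xi_0+1/n<\xi<n$ with the cylinders $Z_{1/n}$ removed. Extend $Y$ by zero. Kato's inequality gives
$$\Big(\int|Y|E\Big)''\geq-\int|\LL\tilde X| .$$
This proves uniqueness, and hence solvability. It also bounds $\int|Y|E$ independently of $\xi$ and $n$. So we can pass to a limit $Y$, which is $O_*(\xi^{-2})$ at infinity.

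At a nut, the model operator has the positive solutions $V_\nu$ and $\partial_c\log E^c$, homogeneous of degrees $-1$ and $0$. Their ratio has no critical points. By concavity, $P=V_\nu^{1-\alpha}(\partial_c\log E^c)^\alpha$ is a strict supersolution of the model operator. Lemma \ref{saddle} then gives $\LL P\leq-C^{-1}r^{\alpha-3}E$ for small $r$. Using $P$ as a barrier in the approximating problems, we get $Y=O_*(r^{\alpha-1})$.

Thus $X=\tilde X+Y$ behaves correctly at the nuts and at infinity. In particular, $\Theta$ has the same flux at each nut as in the flat model. The derivation of (\ref{slope}) therefore applies to $B=\int XE$.

Near $\xi_0$ we have $\LL Y=0$. If $f_\xi=Y$, then $(Ef_\xi)_\xi+\Delta_zf$ is independent of $\xi$. We can remove it by adding a function of $z$ to $f$; this is always possible locally, and is possible globally if $(\int YE)'=0$. The function $f$ is then harmonic off $S$ for the metric of Lemma \ref{minimum}.

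In bolt type, $2-(\xi-\xi_0)u_\xi$ solves (\ref{lin}) and tends to $1$. Used as a barrier, it shows that $Y$ is bounded. So the local functions $f$ are bounded, and hence smooth across $S$. Smooth invariant functions are smooth in $(\xi,z)$ up to $\xi=\xi_0$, so the same is true of $Y$. This gives the third assertion. Also $B(\xi_0)=A'(\xi_0)/2\xi_0=2\pi(e+\kappa\xi_0)$, whence $\xi B'-B=-2\pi e$.

In point type, the barrier $V_0$ gives $|Y|\leq CV_0$. Since $(\int V_0E)'=2\pi/ab=2\pi\kappa\xi_0$, equation (\ref{slope}) gives $(\int YE)'=0$. So $f$ exists on a punctured ball in $\CC^2$. It is $O(|\log|w||)$, and hence smooth. The third assertion follows from $Y=V_0\,df(\nabla\xi)$. Here $B(\xi_0)=0$, so again $\xi B'-B=-2\pi e$.

Finally, the negative part of $X$ is bounded and compactly supported. It vanishes by Lemma \ref{kato}, and the strong maximum principle gives $X>0$.
\end{proof}

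\begin{lem}\label{fill}
Consider a nut, or the minimum in point type. Let $(E_0,V_0,\eta_0)$ now denote its smooth K\"ahler model near $0\in\CC^2$, with weights $(k_1,k_2)$. Then the punctured model carries a connection $\eta$ of curvature $\Theta$ for which $h$, $J$ and $\xi$ extend smoothly across the puncture, in suitable equivariant coordinates.
\end{lem}
\begin{proof}
We seek $\eta=\eta_0-d_z^c\varphi$, with $\varphi$ invariant. The equation $d\eta=\Theta$ says that
\begin{equation}\label{phi}
\varphi_\xi=V-V_0,\qquad\Delta_z\varphi=(d\eta_0-\Theta)|_{\rm level}.
\end{equation}
Given the first equation, the error in the second is independent of $\xi$, since both forms are closed.

At the minimum, let $\varphi$ be the integral of $V/V_0-1$ along the gradient flow from the origin. This is smooth and $O(|w|^2)$. The $L^1$-norm of the error tends to $0$ with $\xi-\xi_0$, so the error vanishes.

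At a nut, the right side of the second equation is $O(|z|^{\alpha/\beta-2})$ on the level of the nut. A Newtonian potential solves the equation there with $\varphi=O(|z|^{\alpha/\beta})$. Integrating the first equation gives $\varphi=O(r^\alpha)$. Then (\ref{phi}) and elliptic estimates on the levels show that $\varphi$ is smooth in the orbifold charts, and is $O_*(r^\alpha)$.

In both cases,
$$Vd\xi+i\eta=V_0d\xi+i\eta_0+d\varphi-2\varphi_z\,dz,$$
so the functions $w_i'=e^{k_i\varphi}w_i$ are $J$-holomorphic. They are coordinates near $0$ in which $K$ is linear, and in which $g$ is a constant metric plus $O_*(|w'|^{2\alpha})$. Thus $g$ extends as a K\"ahler metric of class $C^{0,2\alpha}$, and has a potential of class $C^{2,2\alpha}$. Since $d(1/\xi)=\iota_K\omega$, the function $\xi$ has one more derivative than $g$.

Scalar-flatness of $h$ means that $s_g=6\xi^{-1}\Delta_g\xi$, or
$$\Delta_g\big(\log\det g_{i\bar j}+6\log\xi\big)=-6|d\log\xi|_g^2 .$$
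The function in parentheses is bounded. So the puncture is removable, and the function is $C^{2,2\alpha}$. Hence $\log\det g_{i\bar j}\in C^{1,2\alpha}$, and the Schauder estimates put the potential in $C^{3,2\alpha}$. Iterating, we find that $g$ and $\xi$ are smooth.
\end{proof}

\begin{prop}\label{exist}
Every diagram satisfying the conditions of Theorem \ref{classify} is the diagram of a normalized Hermitian instanton.
\end{prop}
\begin{proof}
We start at the minimum. In point type, use Lemma \ref{fill}. In bolt type, Lemmas \ref{minimum} and \ref{linear} show that $V-1/(2\xi-2\xi_0)$, $VE$ and $\Theta$ are smooth in $(\xi,z)$ up to $\xi_0$, with $VE>0$. The period of $\Theta$ is $-2\pi e\in2\pi\ZZ$, so it is the curvature of a circle bundle. In the radial coordinate $\sqrt{2(\xi-\xi_0)}$, the tensors (\ref{ansatz}) extend smoothly over a zero section of self-intersection $e$.

Off the lines, $Q$ retracts onto a low level. So the bundle extends over this set, with a connection of curvature $\Theta$. Since $\Theta$ is smooth in the orbifold charts, the limiting holonomy around a line is constant between nuts. We can therefore continue the Seifert bundle up each segment, with the isotropy representation it has at the lower end.

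At the next nut, (D3) says that this representation agrees with that of the flat model. Our connection and the one in Lemma \ref{fill} then have the same curvature and holonomy, and so are isomorphic. We glue in the fixed point and continue upwards. This produces a smooth $(M,h,J)$ on which $\xi$ is proper.

The end is $(\xi_1,\infty)\times L$, where $L$ is a Seifert manifold over the spherical orbifold $(\CP_1,\gamma)$. Thus $L$ is $S^1\times S^2$ or a spherical space form. Let $\eta_\infty$ be a connection on $L$ whose curvature is a constant multiple of $\gamma$. Because $XE=\frac12\Pi'\gamma+O_*(1)\gamma$, the closed form $\Theta-d\eta_\infty$ is bounded, with all derivatives, in the metric $\xi^{-2}d\xi^2+\gamma$. Its period vanishes, so Hodge theory on the levels gives it a primitive with the same bounds. After a gauge transformation, this primitive is $\eta-\eta_\infty$. Hence (\ref{alf}) holds with $r=\xi$, and $h$ is complete.
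\end{proof}

Propositions \ref{nec}, \ref{unique} and \ref{exist} together prove Theorem \ref{classify}.

\medskip

To prove Theorem \ref{sym}, note that $s_g=6\xi^{-1}\Delta_g\xi$ is a positive multiple of $\xi u_\xi-2$. This function solves (\ref{lin}) and is positive near $\xi_0$. By unique continuation, it is non-zero on a dense open set. There the K\"ahler form spans the simple eigenline of $W_+$, so every Killing field of $h$ preserves $J$. The identity component of the isometry group therefore preserves $\xi$ up to a constant factor, and this factor is $1$ because $\xi$ has a positive minimum. The group thus acts on the diagram. An element acting trivially on $Q$ is a gauge transformation preserving $\eta$, and so belongs to the circle. Conversely, every symmetry of the diagram lifts, by the proof of Proposition \ref{unique}.

\medskip

Theorem \ref{examples} is now a matter of choosing diagrams. In each case below $\chi>0$, so that $A>0$.

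First take bolt type, with $m\equiv1$, $k\geq2$ nuts, and $e=-k$. The bundle at infinity is then trivial, and $b_2=k+1$. The inequality $e+\kappa\xi_0>0$ holds for large $\xi_0$. If two nuts lie over distinct, non-antipodal points of $(\CP_1,\gamma)$, the instanton is not toric, by Theorem \ref{sym}.

Next, any spherical space form is Seifert fibered over an orientable spherical orbifold. Given an exceptional fiber of order $n$, choose $0<n'<n$ so that its isotropy weight is $-n'$ modulo $n$. Rule (D3), run downwards with least positive residues, gives a decreasing sequence $n,n',\dots,1$. Place these values on a line, and do the same for each exceptional fiber. Then $\chi\geq\chi(\infty)>0$. Choose $e\in\ZZ$ to obtain the required Euler number, and take $\xi_0$ large.

Finally, take point type with $(a,b)=(2,3)$, and place a single nut with $(p,q)=(5,1)$ on a third line, at height $t>0$. Then $\chi(\infty)=1/30$. The equation $e+\kappa\xi_0=0$ gives $\xi_0=5t/(t+6)$, which is less than $t$. The cross-section at infinity has exceptional fibers of orders $2,3,5$ and Euler number $\pm1/30$, so it is the Poincar\'e sphere. Since $\xi$ has just a minimum and one saddle, $b_2=1$. Since the diagram has three lines, these instantons are not toric.

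\end{document}
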